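\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[NP families on Hardy--Sobolev spaces]{Nevanlinna--Pick Families and Factorization\\ on Hardy--Sobolev Spaces}
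\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fM_t$ be the multiplier algebra of the kernel $(1-\ip{z,w})^{-t}$ on the ball of $\bC^d$, $d\ge2$. We show that $\fM_t$ has property $\bA_1$ if and only if $t\le1$ or $t>d-2$. These are also exactly the values for which cyclic subspaces give a Nevanlinna--Pick theorem, up to a uniform constant, for all dual subalgebras. The corresponding statements with constant one hold if and only if $t\le1$ or $t\ge d$. In particular there are multiplier algebras without property $\bA_1$, which settles a question left open by Davidson and Hamilton. For every $t$, finite ampliations restore the interpolation theorem with constants arbitrarily close to one.
\end{abstract}

\maketitle

\section{Introduction}

Pick's theorem decides whether finitely many values can be interpolated by an analytic self-map of the disk, by means of a single positive matrix. Sarason \cite{Sar} recognized it as a formula for the distance to an ideal of $H^\infty$, and derived this formula from the factorization of $H^1$ functions. For other algebras one matrix is rarely enough. Abrahamse \cite{Ab} needed a family of kernels on multiply connected domains, and so did Davidson, Paulsen, Raghupathi and Singh \cite{DPRS} for functions with $f'(0)=0$.

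Davidson and Hamilton \cite{DH} found a common source for these theorems. Let $\fA$ be a dual algebra of multipliers, that is, a unital weak-$*$ closed algebra of multiplication operators on a reproducing kernel Hilbert space $H$. Write $[xy^*]$ for the functional $f\mapsto\ip{fx,y}$. The algebra has \emph{property $\bA_1$} if every weak-$*$ continuous functional has this form. It has \emph{property $\bA_1(r)$} if functionals of norm less than $1$ can be so represented with $\|x\|\,\|y\|<r$; see \cite{HN,BFP}. For a finite set $E$, let $\fJ_E$ be the ideal of functions in $\fA$ that vanish on $E$. It is shown in \cite[Section 3]{DH} that $\bA_1(r)$ implies
\begin{equation}\label{E:NP}
 \dist(f,\fJ_E)\le r\sup_L\|P_{N_L}M_f|_{N_L}\|,\qquad N_L=L\ominus\fJ_EL,
\end{equation}
where $L$ runs over the cyclic invariant subspaces of $\fA$. In other words, positivity of the Pick matrices of all these subspaces guarantees an interpolant of norm at most $r$. When $r=1$, the kernels of the subspaces are called a Nevanlinna--Pick (NP) family.

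Factorization is known for two large classes of spaces. The first consists of the complete NP spaces \cite{AP,DH}; related factorizations of functions in these spaces were found by Jury and Martin \cite{JM} and Hartz \cite{Har}. The second consists of spaces of Hardy and Bergman type \cite{BW,Es,Pr}, and was applied to interpolation by Hamilton \cite{Ham}. In the other direction, \cite[Section 6]{DH} gives numerical evidence that \eqref{E:NP} can fail for $r=1$. It leaves open whether any dual algebra of multipliers fails $\bA_1$, or fails $\bA_1(r)$ for all $r$.

The natural test is the scale of spaces $H_t$ on the ball $\bB_d$ with kernels
\[ (1-\ip{z,w})^{-t},\qquad t>0. \]
These are complete NP spaces for $t\le1$, and Hardy or Bergman spaces for $t\ge d$. The spaces in between belong to neither class. We settle the question for the multiplier algebra $\fM_t$ on the whole scale (Theorems \ref{T:main} and \ref{T:exact}). There are three regimes.
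\[
\begin{array}{l|l|l}
 \text{range}&\text{factorization}&\text{\eqref{E:NP} for all dual subalgebras}\\ \hline
 t\le1\text{ or }t\ge d&\bA_1(1)&\text{holds with }r=1\\
 \max(1,d-2)<t<d&\bA_1(r),\text{ but not }\bA_1(1)&\text{holds with some $r$, not with $r=1$}\\
 1<t\le d-2&\text{not }\bA_1&\text{holds with no $r$}
\end{array}
\]
The first line is the known one. The simplest algebra without $\bA_1$ in this list belongs to the kernel $(1-\ip{z,w})^{-2}$ on $\bB_4$. The failures of \eqref{E:NP} already occur for two points and subalgebras of finite codimension. We do not decide whether the full algebra $\fM_t$ has an NP family when $1<t<d$.

The threshold $t=d-2$ comes from the zeros of holomorphic functions. In Section \ref{S:nec} we test against rapidly oscillating multipliers. This shows that property $\bA_1$ forces a pair of functions in $H_t$ to be replaceable by a single function whose reciprocal is square integrable against a prescribed weight on the sphere. Functions in $H_t$ have $(d-t)/2$ derivatives in $L^2$ of the sphere. In Section \ref{S:fail} we prove that a function with one derivative and a square integrable reciprocal has no zeros. For $t>1$, zero-free functions are too small to meet the requirement.

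With less than one derivative, zeros can be tolerated. In Section \ref{S:major} we construct, for each vector-valued $X$, a random scalar function $x$ of comparable norm such that $|X|/|x|$ has bounded moments of an order $p>2$. A Gaussian combination of the coordinates of $X$ only gives $p<2$. Section \ref{S:A1} converts this majorant into an exact factorization by the technique of Scott Brown \cite{Br}. Finally, Section \ref{S:matrix} shows that a finite ampliation repairs the interpolation theorem for every $t$, also for matrix data.

\section{Nevanlinna--Pick Families on the Ball}\label{S:NP}

Fix $d\ge2$. We write $H=H_t$ and $\fM=\fM_t$, and we put
\[ \beta=(d-t)/2 . \]
Let $\sigma$ be normalized measure on the sphere $S$. The norm of $H$ is $\|\cdot\|$, and that of $L^q(\sigma)$ is $\|\cdot\|_q$. Let $P_n$ be the projection onto the homogeneous holomorphic polynomials of degree $n$. The \emph{frequencies} of $x$ are those $n$ with $P_nx\ne0$. With $(t)_n=t(t+1)\cdots(t+n-1)$, we have $\|z^\alpha\|^2=\alpha!/(t)_{|\alpha|}$ and
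\begin{equation}\label{E:norm}
 \|x\|^2=\sum_n\gamma_n\|P_nx\|_2^2,\qquad \gamma_n=\frac{(d)_n}{(t)_n}\asymp(1+n)^{2\beta}.
\end{equation}
If $t<d$, then $H$ embeds compactly in $L^2(\sigma)$, and we identify functions with their boundary values. The letter $C$ denotes constants that may change from line to line.

These are our main results.

\begin{thm}\label{T:main}
The following are equivalent.
\begin{enumerate}
\item $\fM_t$ has property $\bA_1$.
\item $\fM_t$ has property $\bA_1(r)$ for some $r$.
\item For some $r$, \eqref{E:NP} holds for all dual subalgebras of $\fM_t$ and all finite sets.
\item For some $r$, \eqref{E:NP} holds for all dual subalgebras of finite codimension and all two-point sets that they separate.
\item $t\le1$ or $t>d-2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T:exact}
Each of the statements $(2)$, $(3)$ and $(4)$ holds with $r=1$ if and only if $t\le1$ or $t\ge d$.
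\end{thm}

Property $\bA_1(r)$ passes to dual subalgebras. So (2) implies (3) with the same $r$ by \cite{DH}. The implications (2)$\Rightarrow$(1) and (3)$\Rightarrow$(4) are trivial.

Let $\be=(1,0,\dots,0)$ and $e_n=z_1^n/\|z_1^n\|$. Then $\|e_n\|_\infty\asymp n^{(t-1)/2}$. Suppose that $t>1$, and let $d\mu=\frac{t-1}\pi(1-|u|^2)^{t-2}dA(u)$ on the disk. If $v$ depends only on $z_1$, then $\ip{x,v}=\int x(u\be)\ol{v(u\be)}\,d\mu$. Hence
\begin{equation}\label{E:disc}
 |\ip{fx,v}|\le\|f\|_\infty\int|x(u\be)\,v(u\be)|\,d\mu\le\|f\|_\infty\|x\|\,\|v\| .
\end{equation}
For fixed $x$, the integral tends to $0$ as $v$ runs through the $e_n$, because the probability measures $|e_n|^2\mu$ escape to the boundary.

The next lemma is essentially known. We include the short argument.

\begin{lem}\label{L:known}
If $t\le1$ or $t\ge d$, then $\fM_t$ has property $\bA_1(1)$.
\end{lem}

\begin{proof}
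For $t\le1$ the kernel is a complete NP kernel, and \cite[Corollary 5.3]{DH} applies. For $t\ge d$ we have $\fM=H^\infty(\bB_d)$ isometrically. The functional $[e_ne_n^*]$ is the evaluation $\delta_0$. For fixed $x$, we have $\|[e_nx^*]\|\to0$ because $fe_n$ vanishes to order $n$, and $\|[xe_n^*]\|\to0$ by \eqref{E:disc}. The unitary weighted composition operators induced by automorphisms of the ball give sequences of the same kind for every evaluation $\delta_\lambda$. The closed absolutely convex hull of the $\delta_\lambda$ is the unit ball of the predual. So $\fM$ has property $X_{0,1}$, which implies $\bA_1(1)$ \cite[Chapter III]{BFP}.
\end{proof}

From now until Section \ref{S:matrix} we assume that $1<t<d$.

\section{A Necessary Condition}\label{S:nec}

\begin{defn}
We say that $H$ satisfies $(F_r)$ if the following holds. Whenever $x_1,x_2$ are holomorphic polynomials and $g_1,g_2\in L^2(\sigma)$ satisfy
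\[ \|x_1\|^2+\|x_2\|^2\le1\quad\text{and}\quad\|g_1\|_2^2+\|g_2\|_2^2\le1, \]
there are $x\in H$ and $g\in L^2(\sigma)$ with $\|x\|\le1$, $\|g\|_2\le r$ and $x_1g_1+x_2g_2=xg$.
\end{defn}

To derive this condition we use homogeneous polynomials of the kind introduced by Ryll and Wojtaszczyk \cite{RW}. Let $W_m$ be the Gaussian random homogeneous polynomial with covariance $\ip{\zeta,\eta}^m$. Then $\bE\int e^{|W_m|^2/2}d\sigma=2$, and for continuous $q$,
\[
 \bE\Big|\int q\,(|W_m|^2-1)\,d\sigma\Big|^2=\iint q(\zeta)\ol{q(\eta)}\,|\ip{\zeta,\eta}|^{2m}d\sigma\,d\sigma\longrightarrow0 .
\]
So we may fix realizations such that $(W_m)$ is bounded in $L^s$ for every $s<\infty$, and $|W_m|^2\sigma\to\sigma$ weak-$*$.

Let $P$ be the Szeg\H o projection. For a polynomial $q$ in $z$ and $\bar z$, put
\[ f_m^q=\gamma_m^{-1/2}P(qW_m). \]
The frequencies of $f_m^q$ lie within a bounded distance of $m$.

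\begin{lem}\label{L:osc}
The sequence $(f_m^q)_m$ is bounded in $\fM$ and tends to $0$ weak-$*$. If $x_m\to x$ and $x_m'\to x'$ weakly in $H$, then
\[ \ip{f_m^qx_m,f_m^{q'}x_m'}\longrightarrow\int qx\,\ol{q'x'}\,d\sigma . \]
\end{lem}

\begin{proof}
Put $F_m=P(qW_m)$. This sequence is bounded in $L^s$ for $1<s<\infty$, because $P$ is bounded there \cite[6.3.1]{Ru}. Also $\|F_m-qW_m\|_2\to0$, because $(I-P)M_qP$ is compact \cite{Co}. Since $\gamma_{m+1}/\gamma_m\to1$, the stated limit follows when $x_m$ and $x_m'$ are fixed polynomials.

A holomorphic polynomial $u$ of degree at most $n$ satisfies $\|u\|_\infty\le Cn^{d/2}\|u\|_2$. Applying this to a high power of $F_m$ gives $\|F_m\|_\infty\le Cm^{\beta/2}$. Now let $y=\sum_{j\ge J}y_j$, where $y_j$ has frequencies in $[2^j,2^{j+1})$. For $s>2$ close to $2$, interpolation gives $\|y_j\|_s\le C2^{j\beta/2}\|y_j\|_2\le C2^{-j\beta/2}\|y\|$. If $2^j\le m$, then H\"older's inequality yields
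\[ \|f_m^qy_j\|\le C\|F_my_j\|_2\le C2^{-j\beta/2}\|y\| . \]
If $2^j>m$, then $F_my_j$ has frequencies in $[2^j,C2^j]$. By \eqref{E:norm}, the sum of these terms contributes at most $Cm^{-\beta}\|F_m\|_\infty\|y\|$. Therefore
\[ \|f_m^qy\|\le C(2^{-J\beta/2}+m^{-\beta/2})\|y\| . \]
This proves boundedness in $\fM$. It also reduces the limit to the case of fixed polynomials, since the components of $x_m$ and $x_m'$ of degree less than $2^J$ converge in norm. Finally, $f_m^q$ vanishes to increasing order at $0$, so it tends to $0$ weak-$*$.
\end{proof}

\begin{prop}\label{P:nec}
If $\fM$ has property $\bA_1$, then $(F_r)$ holds for some $r$. If statement $(4)$ of Theorem \ref{T:main} holds with constant $r$, then $(F_r)$ holds.
\end{prop}

\begin{proof}
Since $H$ embeds compactly in $L^2$, the set of products $xg$ with $\|x\|\le1$ and $\|g\|_2\le r$ is closed in $L^1$. So we may assume that the $g_i$ are polynomials in $z,\bar z$ with $\sum\|g_i\|_2^2<1$. Put
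\[ h=x_1g_1+x_2g_2\quad\text{and}\quad\phi_m=\sum_{i=1}^2[x_i(f_m^{\ol{g_i}})^*] . \]
By Lemma \ref{L:osc}, $\limsup\|\phi_m\|<1$ and $\phi_m(f_m^q)\to\int qh\,d\sigma$.

It suffices to find vectors with $\|u_m\|\le1$ and $\|y_m\|\le r$ such that
\begin{equation}\label{E:goal}
 \phi_m(f_m^q)-\ip{f_m^qu_m,y_m}\longrightarrow0\quad\text{for every }q.
\end{equation}
Indeed, if $x$ is a weak subsequential limit of $(u_m)$, then Lemma \ref{L:osc} gives $|\int qh|\le r\|qx\|_2$ for all $q$. Hence there is $g$ with $\|g\|_2\le r$ and $\int qh=\int qxg$ for all $q$, and so $h=xg$.

Assume property $\bA_1$. By Baire's theorem and scaling, there is an $r$ such that the closure of $\{[uy^*]:\|u\|\le1,\ \|y\|\le r\}$ contains a ball of radius $1$ in the predual, say with centre $\phi_0$. Choose $u_m,y_m$ with $\|\phi_0+\phi_m-[u_my_m^*]\|\to0$. Since $\phi_0(f_m^q)\to0$, we obtain \eqref{E:goal}.

Now assume (4). Let $m$ be large and let $l=\lceil2m/3\rceil$. Then $\phi_m(f)$ depends only on components of $f$ of degree strictly between $l$ and $2l$. Let $c(f)$ be the coefficient of $z_1^l$ in $f$, and define
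\[ \fS=\{f\in\fM:P_nf=0\text{ for }n<l,\text{ and }m\,c(f)=\phi_m(f)\} . \]
The product of two elements of $\fS$ vanishes to order $2l$, and so lies in $\fS$. Thus $\fA=\bC1+\fS$ is a dual subalgebra of finite codimension.

Let $\ep=m^{-2}$ and $E=\{0,\ep\be\}$, and put $\psi(f)=m\ep^{-l}f(\ep\be)$ for $f\in\fS$. Then $\psi(z_1^{2l})\ne0$ and $\fJ_E=\ker\psi$. Cauchy's estimates give $\|\psi-\phi_m|_\fS\|\le2/m$, so $\|\psi\|<1$. If $\psi(f)=1$, it follows that $\dist(f,\fJ_E)>1$. By \eqref{E:NP}, there are unit vectors $u,y$ in some $N_L$ with $|\ip{fu,y}|>1/r$. The functional $[uy^*]$ annihilates $\fJ_E$, so on $\fS$ it equals $\ip{fu,y}\psi$. After rescaling, $\psi=[u_my_m^*]$ on $\fS$ with $\|u_m\|=1$ and $\|y_m\|\le r$.

For fixed $q$ and large $m$, the function $f_m^q+m^{-1}\phi_m(f_m^q)z_1^l$ belongs to $\fS$. It differs from $f_m^q$ by $O(1/m)$ in $\fM$, because $z_1$ is a contractive multiplier. This gives \eqref{E:goal}.
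\end{proof}

\section{Spaces without Factorization}\label{S:fail}

We first rule out the constant one throughout the range $1<t<d$.

\begin{thm}\label{T:notF1}
Condition $(F_1)$ fails.
\end{thm}

\begin{proof}
Let $w>0$ be a bounded weight on $S$ that depends only on $|z_1|$. Define $T_w$ on $H$ by $\ip{T_wx,x}=\int|x|^2w\,d\sigma$. This operator is compact and positive, and it is diagonal with respect to the monomials.

For $w=1$, the largest eigenvalue belongs to the constants alone, since $\gamma_n>1$ for $n\ge1$. On the other hand, $\|z_1\|^2=1/t<1$. So if $w$ is sufficiently concentrated near $|z_1|=1$, the eigenvalue of $z_1$ exceeds that of $1$. Along the segment joining these two weights, there is a $w$ for which the eigenvalue of $1$ equals the norm of $T_w|_{1^\perp}$. Scale it so that $\|T_w\|=1$. Then $\ker(I-T_w)$ is spanned by finitely many monomials, and there are at least two of them.

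Let $x_1,x_2$ be multiples of two of these monomials with $\|x_1\|^2+\|x_2\|^2=1$. Put $g_i=\ol{x_i}\sqrt w$ and $U^2=|x_1|^2+|x_2|^2$. Then $\sum\|g_i\|_2^2=1$. Condition $(F_1)$ would give $U^2\sqrt w=xg$ with $\|x\|\le1$ and $\|g\|_2\le1$, whence
\[ 1=\int U^2w\,d\sigma\le\|x\sqrt w\|_2\,\|g\|_2\le1 . \]
Equality forces $x\in\ker(I-T_w)$ and $|g|=|x|\sqrt w$. Therefore $|x|=U$ on $S$. A polynomial whose modulus is invariant under $\bT^d$ is a multiple of a monomial. So there are only finitely many possibilities for $U$, up to a scalar. But the squared moduli of two distinct monomials are linearly independent on $S$. Varying the coefficients of $x_1$ and $x_2$ gives a contradiction.
\end{proof}

The main obstruction is a form of the Hartogs phenomenon. Let $R=\sum z_j\partial_j$, and let $x_\zeta(u)=x(u\zeta)$ for $\zeta\in S$. The use of a nonlinear integration by parts on the sphere is in the spirit of Bedford and Taylor \cite{BT}.

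\begin{lem}\label{L:zeros}
Suppose that $x$ and $Rx$ belong to $H^2(\bB_d)$, and that $1/x\in L^2(\sigma)$. Then for almost every $\zeta$, the function $x_\zeta$ has no zeros in the closed disk.
\end{lem}

\begin{proof}
The hypotheses are inherited by the restriction to almost every two-dimensional subspace, so we may assume that $d=2$. The vector field $\cL=\bar z_1\partial_2-\bar z_2\partial_1$ is tangent to $S$ and has divergence zero. For holomorphic polynomials,
\[ \bar\cL x=0,\qquad\bar\cL\cL x=-Rx,\qquad\bar\cL\cL^2x=-2\cL(R-1)x . \]
Integration by parts gives $\|\cL x\|_2\le\|Rx\|_2$ and $\|\cL^2x\|_2\le\sqrt2\|Rx\|_2$. Thus $\cL x$ and $\cL^2x$ are defined in $L^2$ for our function $x$.

Let $\Theta:\bC\to\bC$ be smooth and compactly supported, with $\Theta(u)=u$ near $0$. For $M>0$, the chain rule suggests the definition
\[ \Xi_M=\bar\cL\big(M\Theta(\cL x/M)\big)=-(\partial\Theta)(\cL x/M)\,Rx+(\bar\partial\Theta)(\cL x/M)\,\ol{\cL^2x} . \]
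Then
\[
 \int\frac{\bar x}{|x|^2+\ep^2}\,\Xi_M\,d\sigma=-\int\frac{\ep^2\,\ol{\cL x}}{(|x|^2+\ep^2)^2}\,M\Theta(\cL x/M)\,d\sigma .
\]
For polynomials this is integration by parts. It extends to $x$ by $L^2$ approximation with $\ep$ and $M$ fixed. The integrand on the right is bounded by $CM^2|x|^{-2}$, and tends to $0$ almost everywhere as $\ep\to0$. Therefore $\int\Xi_M/x\,d\sigma=0$. Next, $|\Xi_M|\le C(|Rx|+|\cL^2x|)$, and $\Xi_M\to-Rx$ as $M\to\infty$. Dominated convergence gives
\[ \int\frac{Rx}x\,d\sigma=0 . \]

For almost every $\zeta$, we have $x_\zeta'\in H^2$ and $1/x_\zeta\in L^2(\bT)$. The first property makes $x_\zeta$ H\"older continuous of order $1/2$ on the closed disk. The second then excludes zeros on $\bT$. So the mean of $Rx/x$ over the circle $\bT\zeta$ is the number of zeros of $x_\zeta$. This nonnegative function of $\zeta$ has integral $0$.
\end{proof}

\begin{thm}\label{T:notF}
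If $1<t\le d-2$, then $(F_r)$ fails for every $r$.
\end{thm}

\begin{proof}
Choose a unit vector $g_n\in L^2$, supported where $|e_n|\ge\frac12\|e_n\|_\infty$, such that $e_ng_n$ is nonnegative and depends only on $|z_1|$. Put $h=\frac12(1+e_ng_n)$. By $(F_r)$, we could write $h=xg$ with $\|x\|\le1$ and $\|g\|_2\le r$. Then $1/x=g/h\in L^2$. Also $Rx\in H^2$, because $\beta\ge1$. By Lemma \ref{L:zeros}, the mean of $|x|^{-2}$ over almost every circle $\bT\zeta$ is at least $|x(0)|^{-2}\ge1$. Since $h$ is constant on these circles,
\[ r^2\ge\int\frac{h^2}{|x|^2}\,d\sigma\ge\|h\|_2^2\ge\tfrac1{16}\|e_n\|_\infty^2\asymp n^{t-1} . \]
This is false for large $n$.
\end{proof}

Proposition \ref{P:nec}, Theorem \ref{T:notF1} and Lemma \ref{L:known} prove Theorem \ref{T:exact}. Proposition \ref{P:nec} and Theorem \ref{T:notF} show that each of (1) and (4) implies (5) in Theorem \ref{T:main}. It remains to prove (2) when $t>1$ and $0<\beta<1$. We make these assumptions in the next two sections.

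\section{Random Majorants}\label{S:major}

Fix an integer $j$ with $j\beta(1-\beta)\ge4t$, and put
\[ p=2+\frac1{10j},\qquad A=3d+6 . \]

\begin{thm}\label{T:major}
For each $X\in H\otimes\ell^2$ with $0<\|X\|\le1$, there is a random $x\in H$ such that
\[ \bE\|x\|^2\le C\quad\text{and}\quad\bE\,\frac{|X(\zeta)|^p}{|x(\zeta)|^p}\le C\quad\text{for almost every }\zeta\in S . \]
The constant depends only on $d$ and $t$.
\end{thm}

We build $x$ one scale at a time, as in Aleksandrov's construction of inner functions \cite{Al}. Noise is added only where the current function is small compared with its local oscillation. This produces a gain in the negative moments provided that the affected region has a sharp edge in a random position.

\subsection*{Localization}
Let $\rho(z,w)=|1-\ip{z,w}|^{1/2}$. This satisfies the triangle inequality on the closed ball. On $S$ it is a metric whose balls of radius $s\le\sqrt2$ have measure $\asymp s^{2d}$ \cite[5.1.2, 5.1.4]{Ru}. In estimates involving two points $\zeta,\eta\in S$, we abbreviate $\rho=\rho(\zeta,\eta)$.

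\begin{lem}\label{L:kernel}
Let $\chi\in C_c^\infty(0,\infty)$, $N\ge1$ and $\Pi=\sum_k\chi(k/N)P_k$. For every $M$, the kernel of $\Pi$ is bounded by $C_MN^d(1+\sqrt N\rho)^{-M}$. Fix $\zeta$ and $a\ge0$. If $|g(\eta)|\le(1+\sqrt N\rho)^a$ for all $\eta$, then
\[ |\Pi g(\zeta)|\le C\quad\text{and}\quad|\Pi g(\eta)-\Pi g(\zeta)|\le C\sqrt N\rho\,(1+\sqrt N\rho)^a . \]
The constants do not depend on $N$, and $g$ may be Hilbert space valued.
\end{lem}

\begin{proof}
The kernel is $K(\ip{\zeta,\eta})$, where $K(u)=\sum\chi(k/N)\binom{k+d-1}{d-1}u^k$. Multiplication by $(1-u)^M$ takes $M$-th differences of the coefficients. Hence
\[ |K(u)|+N^{-1}|K'(u)|\le C_MN^d(1+N|1-u|)^{-M}\quad\text{for }|u|\le1 . \]
Integration gives $|\Pi g(\eta)|\le C(1+\sqrt N\rho)^a$. This proves everything except the last estimate in the case $\sqrt N\rho\le1$. In that case, for $\xi\in S$, we have
\[ |\ip{\eta-\zeta,\xi}|\le\rho^2+2\rho\,\rho(\zeta,\xi) . \]
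Moreover, every $z$ on the segment $[\zeta,\eta]$ satisfies $1+\sqrt N\rho(z,\xi)\ge\frac12(1+\sqrt N\rho(\zeta,\xi))$. Apply the bound for $K'$ and integrate in $\xi$.
\end{proof}

\subsection*{One step of the construction}
Let $\kappa$ be a large integer, to be fixed in the next lemma. Put
\[ b=\kappa^j,\qquad\rho_n=b^n\rho,\qquad\theta=\tfrac18b^{-4\beta} . \]
A function $G\ge0$ on $S$ is \emph{$n$-regular of order $a$} if $G(\eta)\le G(\zeta)(1+\rho_n)^a$ for all $\zeta,\eta$. Such a function is also $(n+1)$-regular. The class is closed under sums, $\ell^2$-sums, maxima, minima and reciprocals, and orders add under products.

A pair $(Z,G)$ is \emph{$n$-admissible} if $Z$ is a holomorphic polynomial, $G>0$ is $n$-regular of order $A$, and
\[ |Z(\eta)-Z(\zeta)|\le G(\zeta)\,\rho_n(1+\rho_n)^A\quad\text{for all }\zeta,\eta . \]
To such a pair we attach the functions
\[ \Gamma=\max(|Z|,G)\quad\text{and}\quad\Psi=G^4/\Gamma^2 . \]

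\begin{lem}\label{L:step}
For sufficiently large $\kappa$ the following holds. Given an $n$-admissible pair $(Z,G)$, there are a random polynomial $w$ of mean zero with frequencies in $[b^{2n},Cb^{2n}]$, and a random multiple $G'$ of $G$, such that $(Z+w,G')$ is $(n+1)$-admissible. At every point of $S$, its functions $\Gamma'$ and $\Psi'$ satisfy
\[
 \bE\,\Gamma'^{-p}\le\Gamma^{-p},\qquad\bE\Psi'\le\theta\Psi,\qquad\bE|w|^2\le C\Psi,\qquad\bE G'\le G/4 .
\]
\end{lem}

\begin{proof}
In this proof, but not in the statement, $C$ is independent of $\kappa$. Put $N=(\kappa b^n)^2$, $M=3A+d+5$ and
\[ \psi(u)=u^N\Big(\frac1N\sum_{k=0}^{N-1}u^k\Big)^M . \]
On the closed disk, $|\psi'|\le(M+1)N$ and $|\psi(u)|\le C(1+N|1-u|)^{-M}$. Let $c=(2M+2)^{-1/2}$. Choose a maximal set $\{\zeta_i\}$ that is $c/\kappa$-separated for $\rho_n$, and put $\psi_i(z)=\psi(\ip{z,\zeta_i})$.

Let $T\ge1$ be a random variable with $\bP(T>s)=s^{-5}$ for $s\ge1$. Let $\xi_i$ be uniformly distributed on the unit disk, all these variables being independent. Call $i$ \emph{active} if $|Z(\zeta_i)|\le2TG(\zeta_i)$. Define
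\[ w=\kappa T\sum_{i\text{ active}}G(\zeta_i)\,\xi_i\psi_i\quad\text{and}\quad G'=\kappa^3b^{-1}TG . \]
Since $j\ge16$, we have $\bE G'\le G/4$ for large $\kappa$.

\emph{Upper bounds.} Fix $\zeta$, normalize so that $G(\zeta)=1$, and evaluate all functions at $\zeta$ unless indicated otherwise. Let $r_i=\rho_n(\zeta,\zeta_i)$. Then $|\psi_i|\le C(1+\kappa r_i)^{-2M}$, and $|\psi_i|\ge\frac12$ if $\kappa r_i\le c$. At most $C(1+s)^{2d}$ indices have $\kappa r_i\le s$. If $i$ is active, admissibility gives $\Gamma\le2T(1+r_i)^{A+1}$. By the choice of $M$, it follows that
\begin{equation}\label{E:w}
 |w|\le C\kappa T\,(T/\Gamma)^k\sum_{i\text{ active}}(1+\kappa r_i)^{-2d-4}\quad\text{for }0\le k\le5 .
\end{equation}
The sum is at most $C$. Its part over $r_i>\kappa^{-1/2}$ is at most $C\kappa^{-2}$.

The case $k=1$ gives $\bE|w|^2\le C\kappa^2\Psi$. The case $k=0$ gives $|w|\le C\kappa TG$ on all of $S$. The frequencies of $w$ lie in $[N,(M+1)N]$. So Lemma \ref{L:kernel}, with $\chi=1$ on $[1,M+1]$, yields
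\[ |w(\eta)-w(\zeta)|\le C\kappa^2TG(\zeta)\,\rho_n(1+\kappa\rho_n)^A . \]
Thus $(Z+w,G')$ is $(n+1)$-admissible when $\kappa$ is large.

\emph{Negative moments.} By admissibility, there is $\delta=C\kappa^{-1/2}<\frac12$ such that
\[ \Big|\frac{|Z(\zeta_i)|}{G(\zeta_i)}-|Z(\zeta)|\Big|\le\delta\Gamma\quad\text{whenever }r_i\le\kappa^{-1/2} . \]
We estimate $m(T)=\Gamma^p\,\bE(\Gamma'^{-p}\mid T)$ on three events. We use the facts that $G'\ge T/b$, that $b^{p-2}=\kappa^{1/10}$, and that
\[ \int_\bC\max(|u|,G')^{-p}\,dA(u)=CG'^{\,2-p} . \]

Let $\Omega_1$ be the event $2T\ge(1+\delta)\Gamma$. Its probability is at least $\Gamma^{-5}$. On $\Omega_1$, the index nearest to $\zeta$ is active, and contributes a term that is uniform on a disk of radius at least $\kappa T/4$. So the conditional density of $w$ is at most $C(\kappa T)^{-2}$. Hence
\[ m(T)\le C\Gamma^p(\kappa T)^{-2}(T/b)^{2-p}\le C\kappa^{-19/10} . \]

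Let $\Omega_2$ be the event $(1-\delta)\Gamma\le2T<(1+\delta)\Gamma$. Its probability is at most $C\delta\,\Gamma^{-5}$. Here $\Gamma>1$, so $|Z|=\Gamma$. Given $T$, either $w=0$ or $w$ has a radially nonincreasing density, since convolution preserves this property. Outside the disk of radius $\Gamma/2$, such a density is at most $C\Gamma^{-2}$. Inside that disk, $|Z+w|\ge\Gamma/2$. Hence
\[ m(T)\le2^p+C\Gamma^{p-2}(T/b)^{2-p}\le C\kappa^{1/10} . \]

Let $\Omega_3$ be the event $2T<(1-\delta)\Gamma$. Again $|Z|=\Gamma$, and now no index with $r_i\le\kappa^{-1/2}$ is active. By \eqref{E:w} with $k=5$, we have $|w|\le C\kappa^{-1}\Gamma\,(T/\Gamma)^6$. Hence
\[ m(T)\le1+C\kappa^{-1}(T/\Gamma)^6 . \]
Note that $\bE\big[(T/\Gamma)^6\,1_{T\le\Gamma}\big]\le5\Gamma^{-5}$.

Adding the three contributions, we find for large $\kappa$ that
\[ \bE\,m(T)\le1-(1-C\kappa^{-19/10})\,\bP(\Omega_1)+C(\kappa^{-2/5}+\kappa^{-1})\Gamma^{-5}\le1 . \]

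Finally, $m(T)\le C\kappa^{1/10}$ in all three cases. By Jensen's inequality, $\bE(\Gamma'^{-2}\mid T)\le C\kappa^{1/10}\Gamma^{-2}$. Since $\bE T^4=5$, we get $\bE\Psi'\le C\kappa^{13}b^{-4}\Psi$. This is at most $\theta\Psi$ for large $\kappa$, because $4j(1-\beta)\ge16$.
\end{proof}

We fix such a $\kappa$. From now on, constants may depend on it.

The lemma can be iterated while additional lower bounds are fed into $G$. Start from an $l$-admissible pair $(Z_l,G_l)$. For $n>l$, let $s_n\ge0$ be given functions that are $n$-regular of order $A$. Using independent randomness at each step, define
\[ Z_{n+1}=Z_n+w_n\quad\text{and}\quad G_{n+1}=\max(G_n',s_{n+1}) . \]
Taking this maximum preserves admissibility and does not decrease $\Gamma$. It increases $\Psi$ by at most $s_{n+1}^2$. Therefore, at every point,
\begin{equation}\label{E:iter}
\begin{aligned}
 \bE\,\Gamma_n^{-p}&\le\max(\Gamma_l,s_{l+1},\dots,s_n)^{-p},\\
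 \bE|w_n|^2&\le C\Big(\theta^{n-l}\Psi_l+\sum_{l<m\le n}\theta^{n-m}s_m^2\Big),\\
 \bE G_n&\le4^{l-n}G_l+\sum_{l<m\le n}4^{m-n}s_m .
\end{aligned}
\end{equation}

\subsection*{Proof of Theorem \ref{T:major}}
We first divide $|X|$ by the modulus of a holomorphic function, in such a way that the quotient is dominated by a square function. The iteration \eqref{E:iter} then takes care of the square function.

\emph{Step 1: envelopes.} Choose $\chi_0\in C_c^\infty(0,\infty)$ with $\sum_{n\ge0}\chi_0(k/b^{2n})=1$ for $k\ge1$. Put
\[ D_n=\sum_k\chi_0(k/b^{2n})P_kX\quad\text{and}\quad X_n=X(0)+\sum_{m<n}D_m . \]
Let $\Pi_n$ be as in Lemma \ref{L:kernel}, with $N=b^{2n}$ and $\chi=1$ on the support of $\chi_0$. Then $\Pi_nD_n=D_n$. Define the Peetre maximal functions
\[ a_n(\zeta)=\sup_\eta|D_n(\eta)|(1+\rho_n)^{-d-1}, \]
except that we add the constant $1$ to $a_0$. Each $a_n$ is $n$-regular of order $d+1$. The kernel bound for $\Pi_n$ and the Cauchy--Schwarz inequality give
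\[ \sup_\eta|D_n(\eta)|^2(1+\rho_n)^{-2d-2}\le C\int b^{2nd}(1+\rho_n(\zeta,\xi))^{-2d-2}|D_n(\xi)|^2d\sigma(\xi) . \]
Integrating in $\zeta$ and using \eqref{E:norm}, we obtain
\begin{equation}\label{E:an}
 \sum_nb^{4\beta n}\|a_n\|_2^2\le C .
\end{equation}

Let $K$ be a large constant. Until it is fixed, all constants are independent of it. Put
\[ \mathbf X_n=(X_n,Ka_0,\dots,Ka_n),\qquad U_n=|\mathbf X_n|,\qquad g_n=\sum_{m\le n}b^{m-n}a_m\le\frac{2U_n}K . \]
Lemma \ref{L:kernel}, applied to each $D_m$, gives
\[ |X_n(\eta)-X_n(\zeta)|\le Cg_n(\zeta)\,\rho_n(1+\rho_n)^{d+1} . \]
So for large $K$, the function $U_n$ is $n$-regular of order $d+2$. By the regularity of the $a_m$, the same estimate holds for $\mathbf X_n$ with $CK$ in place of $C$. Inversion $v\mapsto v/|v|^2$ divides the distance between two vectors by the product of their lengths. Hence $c_n=X_n/U_n^2$ satisfies
\[ |c_n(\eta)-c_n(\zeta)|\le CKg_n(\zeta)U_n(\zeta)^{-2}(1+\rho_n)^{2d+4} . \]

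\emph{Step 2: the holomorphic factor.} Define the polynomials
\[ \ell_n=\Pi_n\ip{D_n,c_n}_{\ell^2}\quad\text{and}\quad F_n=\prod_{m<n}(1+\ell_m) . \]
The operator $\Pi_n$ fixes $\ip{D_n(\cdot),c_n(\zeta)}$ for each $\zeta$. So Lemma \ref{L:kernel} gives
\begin{equation}\label{E:ell}
 |\ell_n|\le Ca_n/U_n\le C/K\quad\text{and}\quad\big|\ell_nU_n^2-\ip{D_n,X_n}\big|\le CKa_ng_n .
\end{equation}
It also gives $|\ell_n(\eta)-\ell_n(\zeta)|\le CK^{-1}\min(1,\rho_n)$. Observe that $\sum_{m<n}\min(1,\rho_m)\le C\log(1+\rho_n)$. Thus for large $K$, we have $|\ell_n|\le\frac12$, and $|F_n|$ is $n$-regular of order $1$. It follows that
\[ v_n=a_n/|F_n|\quad\text{and}\quad V_n=\Big(\sum_{m\le n}v_m^2\Big)^{1/2} \]
are $n$-regular of order $d+2$.

Expanding the squares and using \eqref{E:ell}, we find
\[ U_{n+1}^2-|1+\ell_n|^2U_n^2=K^2a_{n+1}^2+O(Ka_ng_n) . \]
Divide by $|F_{n+1}|^2$ and sum. We have $g_n/|F_n|\le\sum_{m\le n}(2/b)^{n-m}v_m$ and $U_0^2=(K^2+O(1))v_0^2$. Therefore $U_n^2/|F_n|^2=(K^2+O(K))V_n^2$. We now fix $K$ so large that
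\begin{equation}\label{E:UV}
 U_n\asymp|F_n|V_n .
\end{equation}

\emph{Step 3: the random factor.} Let $Y_n$ be independent exponential random variables of mean $1$, and put
\[ s_n=\min\big(V_n,\ v_n^2/(V_nY_n)\big) . \]
This function is $n$-regular of order $A$. At each point,
\[ \bE s_n^2\le\int_0^\infty\min\big(V_n,v_n^2/(V_ny)\big)^2dy=2v_n^2 . \]
For $0<u\le V_n$, we have
\[
 \bP\Big(\max_{m\le n}s_m\le u\Big)\le\exp\Big(-\sum_{m\le n,\ V_m>u}\frac{v_m^2}{uV_n}\Big)\le\exp\Big(-\frac{V_n^2-u^2}{uV_n}\Big)\le e^{1-V_n/u} .
\]
Conditionally on the $Y_n$, run the iteration from $l=0$, $Z_0=0$ and $G_0=s_0$. Taking expectations in \eqref{E:iter} gives
\begin{equation}\label{E:Z}
 \bE\,\Gamma_n^{-p}\le CV_n^{-p},\qquad\bE|w_n|^2\le C\sum_{m\le n}\theta^{n-m}v_m^2,\qquad\bE G_n\le C\sum_{m\le n}4^{m-n}v_m .
\end{equation}
The $w_n$ are martingale differences, so $\bE|Z_{n+1}|^2\le CV_n^2$.

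\emph{Step 4: the product.} The polynomial
\[ F_{n+1}Z_{n+1}-F_nZ_n=F_n(w_n+\ell_nZ_{n+1}) \]
has frequencies in $[b^{2n}/C,Cb^{2n}]$. We have $|F_n|\le2^{n-m}|F_m|$ for $m\le n$. By \eqref{E:ell}, \eqref{E:UV} and \eqref{E:Z}, the expected squared modulus of this polynomial is at most $C\sum_{m\le n}(4\theta)^{n-m}a_m^2$. Now $4\theta=\frac12b^{-4\beta}$. So \eqref{E:norm} and \eqref{E:an} show that $F_nZ_n$ almost surely converges, in $H$ and almost everywhere on $S$, to a function $x$ with $\bE\|x\|^2\le C$.

Similarly, $\bE\sum_n|F_n|G_n\le C\sum_ma_m$, which is finite almost everywhere. Hence $|F_n|\Gamma_n\to|x|$. Also $\liminf U_n\ge|X|$ almost everywhere. By \eqref{E:UV} and \eqref{E:Z}, we have $\bE\big(U_n/(|F_n|\Gamma_n)\big)^p\le C$. Fatou's lemma completes the proof. \qed

\subsection*{Peaks along a circle}
We need one more consequence of the iteration. If $g$ is a Laurent polynomial in $z_1$, then $ge_n$ is a polynomial for large $n$. The sequence $(ge_n)$ is bounded in $H$, and $\|ge_n\|_2^2\le Cn^{-2\beta}$.

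\begin{lem}\label{L:model}
There are $B_n\in H$ with $\|B_n-1-ge_n\|\to0$ and $\|1/B_n-1\|_p\to0$.
\end{lem}

\begin{proof}
Fix $0<\ep<\frac12$. Let $Z=1+\xi+ge_n$, where $\xi$ is uniform on the disk of radius $\ep$. The gradient of $Z$ is bounded by $Cn^t$. Put $\Lambda=2t/(1-\beta)$, and choose $l$ with $b^l\asymp n^\Lambda$. Then $(Z,G)$ is $l$-admissible for a constant $G\asymp n^{t-\Lambda}$. Averaging over $\xi$, we have at every point
\[ \bE\,\Gamma^{-2}\le C_\ep\log n\quad\text{and}\quad\bE\,\Gamma^{-p}\le C_\ep G^{2-p}\le C_\ep n^{\beta} . \]
The last inequality holds because $\Lambda(p-2)\le\beta$.

Run the iteration from $(Z,G)$ with all $s_m=0$. By \eqref{E:iter}, the polynomials converge to a random function $B$ with
\[ \bE\|B-Z\|^2\le C_\ep b^{4\beta l}G^4\log n\le C_\ep n^{-4t}\log n . \]
Moreover $G_m\to0$, so Fatou's lemma gives $\bE|B|^{-p}\le\bE\,\Gamma^{-p}$ almost everywhere. The set where $|ge_n|>\ep$ has measure at most $C_\ep n^{-2\beta}$, and off this set $\Gamma\ge1-2\ep$. Therefore
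\[ \bE\|1/B\|_p^p\le(1-2\ep)^{-p}+C_\ep n^{-\beta} . \]
With probability tending to $1$, we have $\|B-1-ge_n\|\le2\ep$. Hence some realization satisfies both this inequality and $\|1/B\|_p^p\le(1-2\ep)^{-p}+o(1)$.

Letting $\ep$ tend to $0$ slowly, we obtain $B_n$ with $\|B_n-1-ge_n\|\to0$ and $\limsup\|1/B_n\|_p\le1$. Then $1/B_n\to1$ in measure, and the bound on the norms upgrades this to convergence in $L^p$.
\end{proof}

\section{Algebras with Property $\bA_1(r)$}\label{S:A1}

On $S\times(-\pi,\pi)$, consider the measure $d\omega=|\tau|^{-1-2\beta}d\sigma\,d\tau$. Put $\tilde x(\zeta,\tau)=x(e^{i\tau}\zeta)$ and $\Delta x=\tilde x-x$. Since $0<\beta<1$, formula \eqref{E:norm} gives
\begin{equation}\label{E:douglas}
 \|x\|^2\asymp\|x\|_2^2+\|\Delta x\|_{L^2(\omega)}^2,\qquad\text{and}\qquad\Delta(fx)=x\,\Delta f+\tilde f\,\Delta x .
\end{equation}

Let $Q$ be the usual predual of $H^\infty(\bB_d)$, a quotient of $L^1(\sigma)$. Its unit ball is the closed absolutely convex hull of the point evaluations. If $u\in L^1(\omega)$, then $f\mapsto\int\tilde fu\,d\omega$ lies in $Q$ and has norm at most $\|u\|_{L^1(\omega)}$. If $v$ is a polynomial, then $[xv^*]$ involves only finitely many Taylor coefficients. So it defines an element of $Q$, and $x\mapsto[xv^*]$ is continuous from weak convergence to the norm of $Q$.

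Theorem \ref{T:major} will factor a given functional up to an error in $Q$. The next lemma removes this error, one point evaluation at a time.

\begin{lem}\label{L:absorb}
Let $\nu$ be a finite positive measure on $S$ with $\nu\ll\sigma$, and put $J(x)=\int|x|^{-p}d\nu$. Suppose that $0\ne x\in H$ and $J(x)<\infty$. Let $\lambda\in\bB_d$, $c\in\bC\setminus\{0\}$ and $\ep>0$. Then there are weakly null sequences of vectors $u_n\in H$ and polynomials $v_n$ such that
\begin{gather*}
 \limsup\|u_n\|^2\le2|c|,\qquad\limsup\|v_n\|^2\le2|c|,\qquad J(x+u_n)\to J(x),\\
 \limsup\big\|[(x+u_n)v_n^*]-c\,\delta_\lambda\big\|_Q\le\ep .
\end{gather*}
\end{lem}

\begin{proof}
We may assume that $c>0$. For a unitary matrix $V$, write $h^V=h\circ V^{-1}$ and $x_V(u)=x(uV\be)$. Averaging \eqref{E:douglas} over the unitary group gives
\begin{equation}\label{E:haar}
 \int\|x\,h^V\|^2\,dV\le C\|x\|^2\|h\|^2\quad\text{for }x,h\in H .
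\end{equation}

Let $\ep'>0$ be small. Choose a Laurent polynomial $k$ of norm one in $L^2(\bT)$ such that $|k|^2$ is within $\ep'$, in $L^1(\bT)$, of the Poisson kernel of the point $|\lambda|$. For almost every $V$, the function $x_V$ is a nonzero element of $H^2(\bT)$. So its multiples by Laurent polynomials with rational coefficients are dense in $L^2(\bT)$. By countability, there are a single Laurent polynomial $g$ and a set $\mathcal V$ of positive measure such that
\[ \|gx_V-\sqrt c\,k\|_{L^2(\bT)}<\ep'\quad\text{and}\quad\|\delta_{|\lambda|V\be}-\delta_\lambda\|_Q<\ep'\quad\text{for }V\in\mathcal V . \]

Let $B_n$ be given by Lemma \ref{L:model} for this $g$. We claim that, in measure with respect to $dV$,
\begin{align*}
 \|x\,(B_n-1-ge_n)^V\|&\to0,\\
 \|x\,(ge_n)^V\|&\to\|gx_V\|_{L^2(\bT)},\\
 \int\big|1/(xB_n^V)-1/x\big|^p\,d\nu&\to0 .
\end{align*}
The first limit follows from \eqref{E:haar}. For the second, note that $\|z^\alpha e_n\|$ tends to $1$ if $z^\alpha$ is a power of $z_1$, and to $0$ otherwise. This proves the limit for polynomials $x$, and \eqref{E:haar} extends it to all $x$. The average over $V$ of the third quantity is $J(x)\|1/B_n-1\|_p^p$, which tends to $0$.

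Pass to a subsequence, and fix $V\in\mathcal V$ at which all three limits hold. After a rotation, $V=I$. Put
\[ u_n=x(B_n-1)\quad\text{and}\quad v_n=\sqrt c\,ke_n . \]
These sequences are weakly null, $J(x+u_n)\to J(x)$, and the norm bounds hold if $\ep'$ is small. By \eqref{E:disc} and the remark following it,
\[ \big\|[(x+u_n)v_n^*]-[(xge_n)v_n^*]\big\|_Q\to0 . \]
The functionals $[(xge_n)v_n^*]$ involve a fixed finite set of Taylor coefficients of $f$. They converge in $Q$ to
\[ f\mapsto\sqrt c\int_\bT f(u\be)\,x(u\be)\,g(u)\,\ol{k(u)}\,\frac{|du|}{2\pi} . \]
This functional is within $(\sqrt c+2c)\ep'$ of $c\,\delta_\lambda$.
\end{proof}

\begin{thm}\label{T:A1r}
If $\max(1,d-2)<t<d$, then $\fM_t$ has property $\bA_1(r)$ for some $r=r(d,t)$.
\end{thm}

\begin{proof}
Let $\phi\ne0$ be weak-$*$ continuous with $\|\phi\|<1$. Write $\phi=\sum[x_iy_i^*]$, where $X=(x_i)$ and $(y_i)$ have norm at most $1$ in $H\otimes\ell^2$. By \eqref{E:douglas}, there are functions $k_i$ and $g_i$ with
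\[ \ip{F,y_i}=\int Fk_i\,d\sigma+\int\Delta F\,g_i\,d\omega\quad\text{for }F\in H, \]
and $\sum\|k_i\|_2^2+\sum\|g_i\|_{L^2(\omega)}^2\le C$. The product rule in \eqref{E:douglas} gives
\[ \phi(f)=\int\Delta f\,h\,d\omega+\mu_0(f),\qquad\text{where }h=\sum x_ig_i\text{ and }\|\mu_0\|_Q\le C . \]
Define
\[
 d\nu_0=\Big(1+\int\sum_i|g_i|^2\,|\tau|^{-1-2\beta}d\tau\Big)d\sigma\quad\text{and}\quad J(x)=\int\frac{|X|^p}{|x|^p}\,d\nu_0 .
\]
Then $\nu_0(S)\le C$. Lemma \ref{L:absorb} applies to $J$ with $\nu=|X|^p\nu_0$. (Finiteness of $\nu$ itself is not needed there: the proof uses only that $\nu\ll\sigma$ and that $|x|^{-p}\nu$ is finite.)

Suppose that $J(x)<\infty$. Then $\|h/x\|_{L^2(\omega)}\le CJ(x)^{1/p}$. So there is $y_x\in H$ with $\ip{F,y_x}=\int\Delta F\,(h/x)\,d\omega$ and $\|y_x\|\le CJ(x)^{1/p}$. A second use of the product rule gives
\begin{equation}\label{E:split}
 \phi=[xy_x^*]+\mu_x,\qquad\text{where}\quad\mu_x(f)=\mu_0(f)-\int\tilde f\,\Delta x\,\frac hx\,d\omega .
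\end{equation}
Here $\|\mu_x\|_Q\le C(1+\|x\|J(x)^{1/p})$.

We claim that if $x^{(n)}\to x$ weakly and $J(x^{(n)})$ is bounded, then $J(x)\le\liminf J(x^{(n)})$ and $\mu_{x^{(n)}}\to\mu_x$ in $Q$. Indeed, $x^{(n)}\to x$ in $L^2(\sigma)$, so Fatou's lemma gives the first assertion. Since $p>2$, Vitali's theorem gives $|X|/x^{(n)}\to|X|/x$ in $L^2(\nu_0)$. Thus $h/x^{(n)}\to h/x$ in $L^2(\omega)$. The functions $\Delta x^{(n)}$ are bounded in $L^2(\omega)$, and they converge to $\Delta x$ in $L^2$ on each set $\{|\tau|>\ep\}$. So the products converge in $L^1(\omega)$, which proves the claim.

For a polynomial $v$, define the residual $\mathcal R(x,v)=\mu_x-[xv^*]\in Q$. Suppose that $\|\mathcal R(x,v)\|_Q<\eta$. Approximate it within $\eta/4$ by a finite sum $\sum c_i\delta_{\lambda_i}$ with $\sum|c_i|<\eta$. Let $u_n,v_n$ be given by Lemma \ref{L:absorb} for $c_1\delta_{\lambda_1}$. By the claim and the continuity of $x\mapsto[xv^*]$,
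\[ \limsup\big\|\mathcal R(x+u_n,v+v_n)-\mathcal R(x,v)+c_1\delta_{\lambda_1}\big\|_Q\le\ep . \]
Fix a large $n$, and treat the remaining terms in turn. The increments are weakly null, so their squared norms add up to within an arbitrarily small error. With $\ep$ small enough, we arrive at a vector $x'$ and a polynomial $v'$ such that
\[
 \|x'-x\|^2\le3\eta,\quad\|v'-v\|^2\le3\eta,\quad J(x')\le J(x)+\eta,\quad\|\mathcal R(x',v')\|_Q<\eta/2 .
\]

By Theorem \ref{T:major} and Fubini's theorem, there is an $x$ with $\|x\|^2+J(x)\le C$. Start with this $x$ and $v=0$, so that the residual has norm less than a constant $C$, and repeat the step above. The vectors converge in norm to $x$ and $v$ with $\|x\|+\|v\|+J(x)\le C$. By the claim, $\mu_x=[xv^*]$ on $\fM$. Now \eqref{E:split} gives $\phi=[x(y_x+v)^*]$, and $\|x\|\,\|y_x+v\|\le C$.
\end{proof}

Together with Lemma \ref{L:known}, this shows that (5) implies (2). The proof of Theorem \ref{T:main} is complete.

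\section{Ampliations and Matrix-valued Interpolation}\label{S:matrix}

Davidson and Hamilton also asked for general factorization results for finite ampliations of matrix algebras over multiplier algebras \cite[Section 7]{DH}. We obtain one for all $t>0$, with a constant that tends to one. Choose an integer $N\ge0$ with $t+N>d$, and put $m=\binom{N+d}d$.

\begin{thm}\label{T:ampl}
If $k>mn$, then the $k$-fold ampliation of $M_n(\fM_t)$ has property $\bA_1(r)$ with $r=\sqrt{k/(k-mn)}$.
\end{thm}

\begin{proof}
A calculation on monomials shows that
\[ \|x\|_{H_t}^2=\|x\|_{H_{t+1}}^2+\frac1{t(t+1)}\sum_{i=1}^d\|\partial_ix\|_{H_{t+2}}^2 . \]
Applying this $N$ times writes $\|x\|^2$ as a sum of squared weighted Bergman norms of the $m$ derivatives $\partial^\alpha x$, $|\alpha|\le N$, with positive coefficients. So there is an isometry $\mathcal I:H\otimes\bC^n\to L^2(\bB_d;\bC^{mn})$. By Leibniz's rule, $\mathcal I(fx)=\Phi_f\,\mathcal Ix$, where $\Phi_f$ is a matrix-valued function.

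Let $\phi=\sum[x_iy_i^*]$ with $\sum\|x_i\|^2<1$ and $\sum\|y_i\|^2<1$. Let $X(z)$ and $Y(z)$ be the operators from $\ell^2$ to $\bC^{mn}$ with columns $\mathcal Ix_i(z)$ and $\mathcal Iy_i(z)$. Then $\phi(f)=\int\tr(\Phi_fXY^*)$.

Let $\mathcal G$ be an $\infty\times k$ matrix of independent standard complex Gaussian variables. The columns of $X\mathcal G$ are the images under $\mathcal I$ of the coordinates of a random vector $\mathbf x$ with $\bE\|\mathbf x\|^2<k$. Let $W(z):\bC^s\to\ell^2$ be an isometry onto $(\ker X(z))^\perp$, chosen measurably, where $s=s(z)\le mn$. Then $\mathcal G_z=W^*\mathcal G$ is a standard Gaussian $s\times k$ matrix. Put
\[ D=\mathcal G_z^*(\mathcal G_z\mathcal G_z^*)^{-1}W^*,\qquad\text{so that}\qquad X\mathcal GD=X . \]
The mean of the inverse Wishart matrix $(\mathcal G_z\mathcal G_z^*)^{-1}$ is $(k-s)^{-1}I$. Hence $\bE\int\|YD^*\|_{HS}^2<(k-mn)^{-1}$. Apply $\mathcal I^*$ to the $k$ columns of $YD^*$ to obtain a vector $\mathbf y$. Almost surely $\phi=[\mathbf x\mathbf y^*]$, and $\bE\,\|\mathbf x\|\,\|\mathbf y\|<r$. Any realization with $\|\mathbf x\|\,\|\mathbf y\|<r$ proves the theorem.
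\end{proof}

The argument of \cite[Sections 3 and 7]{DH} now shows that the invariant subspaces of $\fA^{(k)}$ decide $n\times n$ interpolation problems up to the factor $r$, for every dual subalgebra $\fA$ of $\fM_t$. It also follows that the weak-$*$ and weak operator topologies agree on $\fM_t$. So when $1<t\le d-2$, every weak-$*$ continuous functional is a sum of a fixed number of vector functionals, although a single one does not always suffice.

\end{document}
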